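# A short proof of the guarantees for Deflated-HeteroPCA

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhou and Chen proved that Deflated-HeteroPCA estimates the column space of a low-rank matrix under heteroskedastic noise, with spectral and $\ell_{2,\infty}$ errors that do not depend on the condition number. We give one short proof of both of their main theorems. It consists of a contraction estimate that needs no gap between signal eigenvalues, a norm adapted to the noise, and an elementary count of walks. Besides basic linear algebra, the only outside result used is the matrix Bernstein inequality. The proof also removes the factor of the rank $r$ from their signal-to-noise conditions, and weakens their incoherence condition from $\mu r^3\lesssim n_1$ to $\mu r\lesssim n_1$.

## 1. The theorem

For a matrix $A$, write $\|A\|$ for its spectral norm, $\|A\|_{2,\infty}$ for its largest Euclidean row norm, and $s_j(A)$ for its $j$th largest singular value. For square $A$, write $\operatorname{diag}(A)$ for its diagonal part and $\mathcal H(A)=A-\operatorname{diag}(A)$. Note that $\|\mathcal H(A)\|\le2\|A\|$.

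**Model.** We observe
$$Y=U_*\Sigma V_*^\top+E\in\mathbb R^{n_1\times n_2}.$$
Here $U_*$ and $V_*$ have $r$ orthonormal columns, and $\Sigma$ is diagonal with entries $\sigma_1\ge\dots\ge\sigma_r>0$. The entries of $E$ are independent and centered. Put $n=\max\{n_1,n_2\}$ and
$$\omega^2=\max_{i,j}\mathbb EE_{ij}^2>0,\qquad \omega_{\rm row}^2=\max_i\sum_j\mathbb EE_{ij}^2,\qquad \omega_{\rm col}^2=\max_j\sum_i\mathbb EE_{ij}^2.$$
The incoherence parameter is $\mu=r^{-1}\max\{n_1\|U_*\|_{2,\infty}^2,\ n_2\|V_*\|_{2,\infty}^2\}\ge1$. With $\nu=\sqrt{\mu r/n_1}$ and $\rho=\sqrt{n_1/n_2}$, we have
$$\|U_*\|_{2,\infty}\le\nu,\qquad \|V_*\|_{2,\infty}\le\nu\rho.$$

**Algorithm** (Deflated-HeteroPCA [1]). Start with $G=\mathcal H(YY^\top)$ and $r_0=0$. Round $k=1,2,\dots$ has two parts.

1. Put $a=r_{k-1}$. Let $r_k$ be the largest $j\in(a,r]$ such that
$$s_{a+1}(G)\le4s_j(G)\quad\text{and}\quad s_{j+1}(G)\le(1-1/r)\,s_j(G).\tag{1}$$
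If there is no such $j$, let $r_k=r$.
2. Apply $t_k$ times the update $G\leftarrow\mathcal H(G)+\operatorname{diag}(U\Lambda U^\top)$. Here $U\Lambda U^\top$ is the eigendecomposition of the current $G$, truncated to the $r_k$ eigenvalues of largest magnitude.

The algorithm stops after the round $m$ with $r_m=r$. Its output $U$ consists of the $r$ leading eigenvectors of the final $G$. Let $R$ be the orthogonal matrix minimizing $\|UR-U_*\|_{\rm F}$.

**Noise assumptions.** Fix a constant $C_{\rm b}$. All constants below, including those implicit in $\lesssim$ and $O(\cdot)$, depend only on $C_{\rm b}$. Assume that $\mathbb P(|E_{ij}|>B)\le n^{-12}$ for all $i,j$, and that we are in one of two settings.

**(I)** $B\le C_{\rm b}\min\{\sqrt{\omega_{\rm row}\omega_{\rm col}},\,\omega_{\rm row}\}/\sqrt{\log n}$ and $\mu r\omega^2\le\omega_{\rm col}^2$. In this setting put
$$\eta=\omega_{\rm col}\sqrt{\log n},\qquad \xi=\sqrt{\omega_{\rm row}\omega_{\rm col}\log n}.$$

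**(II)** $B\le C_{\rm b}\,\omega\min\{(n_1n_2)^{1/4},\,n_2^{1/2}\}$. In this setting put
$$\eta=\omega\sqrt{n_1}\log n,\qquad \xi=\omega(n_1n_2)^{1/4}\log n.$$

**Theorem.** *There are constants $C_0,c_0>0$ with the following property. Suppose that*
$$\sigma_r\ge C_0(\eta+\xi),\qquad \mu r\le c_0n_1.\tag{2}$$
*Then, with probability $1-O(n^{-10})$, every run of the algorithm with*
$$t_k\ge\log\frac{72\,\sigma_{r_{k-1}+1}^2}{\sigma_{r_k+1}^2}\quad(k<m),\qquad t_m\ge\log\frac{\sigma_r^2}{\omega^2}\tag{3}$$
*satisfies*
$$\|UR-U_*\|\lesssim\zeta:=\frac{\eta}{\sigma_r}+\frac{\xi^2}{\sigma_r^2}.$$
*In setting (II) it also satisfies*
$$\|UR-U_*\|_{2,\infty}\lesssim\sqrt{\frac{\mu r}{n_1}}\;\zeta .$$

### Previous results

The earlier guarantees for diagonal-deleted PCA [2] and for HeteroPCA [3, 4, 5] restrict the condition number $\sigma_1/\sigma_r$. Zhou and Chen [1] removed that restriction. Their Theorems 1 and 2 give the conclusions above in settings (I) and (II) respectively, under the stronger hypotheses
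$$\sigma_r\ge C_0\,r\,(\eta+\xi),\qquad \mu r^3\le c_0n_1.$$
In setting (II) they also require $B$ to be smaller by a factor of $\log n$. Their conditions on the $t_k$ imply (3). So the theorem above contains both of theirs.

I know of no simpler proof of those theorems than the original one. The recent work [6] starts from the deterministic theorem of [1] and keeps its rank-dependent incoherence condition.

### What is new

The proof in [1] has three main components, and each is replaced here.

| In [1] | Here |
|---|---|
| Two separate analyses of the iteration, each tracking eigengaps and using Davis–Kahan at every intermediate rank | One scalar recursion, with no intermediate eigengaps (Proposition 1) |
| Comparison with an oracle eigenspace, analyzed term by term through Xia's infinite expansion of spectral projectors [7] | The eigenvector equation, read in the norm (15) |
| Coupled leave-one-row-out and leave-one-column-out inductions over powers of the noise | One count of walks (Lemma 3) |

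The weaker hypotheses come out of the shorter argument. Improving the rank dependence of the signal-to-noise condition was posed as a problem in the Discussion of [1].

**Borrowed ideas.** From [1] I take the decomposition (12), the truncation, the observation behind (8), and the choice of the matrices bounded in Lemma 3. That incoherence contracts diagonal errors is the idea of [3]. Applying matrix Bernstein to $\mathcal H(EE^\top)$ column by column is standard [2, 8]. Moment bounds for powers of a random matrix applied to a flat vector appear in [9, 10]. The norm (15) is a version of the classical construction of Rota and Strang [11]. No result of these papers is assumed.

## 2. The iteration

This section is deterministic. Call a norm $\|\cdot\|_\sharp$ on matrices with $n_1$ rows *admissible* if, for all $A$ and $A'$ of compatible sizes,
$$\|A\|_{2,\infty}\le\|A\|_\sharp\le\|A\|,\qquad \|AA'\|_\sharp\le\|A\|_\sharp\|A'\|.$$
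Both $\|\cdot\|$ and $\|\cdot\|_{2,\infty}$ are admissible. Fix $\varepsilon=10^{-3}$.

**Proposition 1.** *Let $M$ be positive semidefinite of rank $r$, with eigenvalues $\lambda_1\ge\dots\ge\lambda_r>\lambda_{r+1}=0$. Let $P$ be the orthogonal projector onto its range, and let $Q=I-P$. Let $Z$ be symmetric with zero diagonal. Suppose that, for some $\delta>0$,*
$$\|P\|_{2,\infty}\le\varepsilon,\qquad \|Z\|\le\delta\le\varepsilon\lambda_r.\tag{4}$$
*Suppose also that an admissible norm and a number $\beta\le1$ satisfy*
$$\|P\|_\sharp\le\beta,\qquad \|ZA\|_\sharp\le\delta\big(\|A\|_\sharp+\beta\|A\|\big)\quad\text{for all }A.\tag{5}$$
*Run the algorithm from $G=\mathcal H(M)+Z$, with $e^{t_k}\ge8\lambda_{r_{k-1}+1}/\lambda_{r_k+1}$ for $k<m$. Then its output satisfies*
$$\|QU\|_\sharp\le53\,\beta\delta/\lambda_r+e^{-t_m}.$$

For the spectral norm, (5) holds automatically with $\beta=1$.

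*Proof.* The algorithm changes only diagonal entries. So every iterate has the form $G=M+Z+D$ with $D$ diagonal. We track $d=\|D\|$.

**One update.** Let $U\Lambda U^\top$ be the rank-$b$ truncation of $G$, where $b\le r$. Put $g=s_b(G)$, and assume for now that $g-\delta\ge4(d+\delta)$. Since $QM=0$, the equation $GU=U\Lambda$ gives
$$QU\Lambda=Q(Z+D)U=ZU-PZU+QDU.$$
We have $\|\Lambda^{-1}\|=1/g$ and $\|U\|_\sharp\le\beta+\|QU\|_\sharp$. Therefore (5) yields
$$g\|QU\|_\sharp\le\delta\big(\|QU\|_\sharp+2\beta\big)+\beta\delta+d,$$
that is,
$$\|QU\|_\sharp\le\frac{d+3\beta\delta}{g-\delta}.\tag{6}$$

The update replaces $D$ by $\operatorname{diag}(A)$, where $A=U\Lambda U^\top-M$. By Weyl's inequality,
$$\|A\|\le s_{b+1}(G)+\|Z+D\|\le\lambda_{b+1}+2(d+\delta).$$
Split $A$ as
$$A=PA+QAP+(QU)(QU\Lambda)^\top.$$
Put $p=\|P\|_{2,\infty}\le\min\{\varepsilon,\beta\}$. Each of the first two terms has diagonal entries of size at most $p\|A\|$. Those of the third are at most $\|QU\|_{2,\infty}(d+\delta)$, which by (6) is at most $(d+3\beta\delta)/4$. So the next value of $d$ satisfies
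$$d^+\le2p\lambda_{b+1}+4p(d+\delta)+\frac{d+3\beta\delta}4\le\frac d3+2\varepsilon\lambda_{b+1}+5\beta\delta.\tag{7}$$

**The rank rule.** Consider round $k$. Write $a=r_{k-1}$ and $b=r_k$, and let $G^0$ be the starting matrix of the round. Then
$$s_b(G^0)\ge s_{a+1}(G^0)/4.\tag{8}$$
This is clear if some index satisfies (1). Otherwise, let $j$ be the first index in $(a,r]$ satisfying the second inequality of (1), or $j=r$ if there is none. Then
$$s_j(G^0)\ge(1-1/r)^{j-a-1}s_{a+1}(G^0)\ge s_{a+1}(G^0)/e.$$
Thus $j$ satisfies the first inequality of (1), so it cannot satisfy the second. Hence $j=r=b$, which proves (8).

**All rounds.** Put $\lambda=\lambda_{a+1}$. We show by induction on $k$ that round $k$ starts with $d\le12\varepsilon\lambda$. For $k=1$ we have $d=\max_iM_{ii}\le p^2\lambda_1$, as required.

Suppose the claim holds for round $k$, and let $G$ be any iterate of this round with $d\le12\varepsilon\lambda$. Then $\|G^0-M\|\le13\varepsilon\lambda$ and $\|G-G^0\|\le24\varepsilon\lambda$. By (8) and Weyl's inequality,
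$$g-\delta\ge\tfrac14(1-13\varepsilon)\lambda-25\varepsilon\lambda\ge\lambda/5\ge4(d+\delta).$$
So (6) and (7) apply, and $d^+\le(4+2+5)\varepsilon\lambda\le12\varepsilon\lambda$. They therefore apply throughout the round. Iterating (7), after $t$ updates we have
$$d\le12\varepsilon\lambda e^{-t}+3\varepsilon\lambda_{b+1}+7.5\beta\delta.$$

If $k<m$, then at $t=t_k$ the right side is at most $(1.5+3+7.5)\varepsilon\lambda_{b+1}=12\varepsilon\lambda_{b+1}$. This completes the induction. If $k=m$, then $\lambda_{b+1}=0$, and (6) gives
$$\|QU\|_\sharp\le\frac5\lambda\big(12\varepsilon\lambda e^{-t_m}+10.5\beta\delta\big)\le e^{-t_m}+53\beta\delta/\lambda_r.\qquad\square$$

The proof uses the rank rule only through (8). The theorem therefore also holds for the simpler rule $r_k=k$.

## 3. The noise

We use the matrix Bernstein inequality [12, Theorem 1.6] in the following form. Let $S_k$ be independent centered random matrices with at most $n$ rows and columns, where $n\ge2$. Suppose that $\|S_k\|\le\theta$, and that $\sum_k\mathbb ES_kS_k^\top$ and $\sum_k\mathbb ES_k^\top S_k$ have norm at most $v$. Then, with probability at least $1-n^{-12}$,
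$$\Big\|\sum_kS_k\Big\|\lesssim\sqrt{v\log n}+\theta\log n.$$

By taking $c_0$ small, we may assume that $\nu\le10^{-4}$ and that $n\ge1/c_0$ is large.

**Truncation.** Put
$$\bar E_{ij}=E_{ij}\mathbf 1_{|E_{ij}|\le B}-\mathbb E\big[E_{ij}\mathbf 1_{|E_{ij}|\le B}\big],\qquad W=\mathcal H(\bar E\bar E^\top).$$
The $\bar E_{ij}$ are independent, centered and bounded by $2B$, and $\mathbb E\bar E_{ij}^2\le\mathbb EE_{ij}^2$. The subtracted mean equals $-\mathbb E[E_{ij}\mathbf 1_{|E_{ij}|>B}]$, so by Cauchy–Schwarz its size is at most $\omega n^{-6}$.

With probability at least $1-n^{-10}$, all $|E_{ij}|$ are at most $B$. Then $\|E-\bar E\|\le\omega n^{-5}$ and $\|E\|+\|\bar E\|\le3nB\lesssim n^{3/2}\omega$. In particular,
$$\|E-\bar E\|\le\omega,\qquad\|\mathcal H(EE^\top)-W\|\le\omega^2.\tag{9}$$
These errors will be negligible, because $\omega\le\eta$ in both settings and $\omega\le\nu\eta$ in setting (II).

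**Lemma 2.** *With probability $1-O(n^{-10})$,*
$$\|\bar EV_*\|\lesssim\eta,\qquad\|W\|\lesssim\eta^2+\xi^2,$$
*and in setting (II) also $\|\bar EV_*\|_{2,\infty}\lesssim\nu\eta$.*

*Proof.* Write $\bar EV_*=\sum_{i,j}\bar E_{ij}e_ie_j^\top V_*$. Bernstein's inequality applies with $\theta=2B\nu\rho$ and $v=r\omega^2+\omega_{\rm col}^2$. For a single row it applies with $v=r\omega^2$. So, with $\alpha=\omega\sqrt{r\log n}+B\sqrt{\mu r/n_2}\,\log n$,
$$\|\bar EV_*\|\lesssim\alpha+\omega_{\rm col}\sqrt{\log n}\le\alpha+\eta,\qquad\|\bar EV_*\|_{2,\infty}\lesssim\alpha.$$
In setting (I), the bound $\omega_{\rm row}\le\omega\sqrt{n_2}$ gives $\alpha\lesssim\omega\sqrt{\mu r\log n}\le\eta$. In setting (II), $\alpha\lesssim\omega\sqrt{\mu r}\log n=\nu\eta$.

Next, write $W=\sum_jH_j$, where $H_j=\mathcal H(w_jw_j^\top)$ and $w_j$ is column $j$ of $\bar E$. The $H_j$ are independent and centered, and $\|H_j\|\le2\|w_j\|^2\le8nB^2$. The matrix $\mathbb EH_j^2$ is diagonal, with $i$th entry at most $\omega_{\rm col}^2\mathbb EE_{ij}^2$. Hence $\|\sum_j\mathbb EH_j^2\|\le\omega_{\rm row}^2\omega_{\rm col}^2$.

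The scalar case of Bernstein's inequality gives $\mathbb P(\|w_j\|^2>\theta_0)\le n^{-12}$ for some $\theta_0\lesssim\omega_{\rm col}^2+B^2\log n$. Let $H_j'=H_j\mathbf 1_{\|w_j\|^2\le\theta_0}$. Then $W=\sum_jH_j'$ with probability at least $1-n^{-11}$, and
$$\|\mathbb EH_j'\|\le8B^2n^{-11},\qquad \mathbb E(H_j'-\mathbb EH_j')^2\preceq\mathbb EH_j^2.$$
Applying Bernstein's inequality to the matrices $H_j'-\mathbb EH_j'$ gives
$$\|W\|\lesssim\omega_{\rm row}\omega_{\rm col}\sqrt{\log n}+\omega_{\rm col}^2\log n+B^2\log^2n.$$
In both settings the three terms are $O(\xi^2)$, $O(\eta^2)$ and $O(\xi^2)$. $\square$

Put $N=EV_*$ and $\tau=C_1(\eta+\xi)$, where $C_1$ is a large constant. On the events of (9) and Lemma 2,
$$\|\bar EV_*\|,\ \|N\|\le\tau/3,\qquad\|W\|,\ \|\mathcal H(EE^\top)\|\le(\tau/3)^2.\tag{10}$$

The next lemma is needed only for the row-wise bound.

**Lemma 3.** *For $k\ge0$, let $T_{2k}=W^kU_*$ and $T_{2k+1}=W^k\bar EV_*$. In setting (II), if $C_1$ is large enough, then with probability $1-O(n^{-10})$,*
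$$\|T_\ell\|_{2,\infty}\le\nu\tau^\ell\qquad\text{for all }\ell\ge0.$$

*Proof.* The case $\ell=0$ holds by the definition of $\nu$. For $\ell>\log n$, (10) gives $\|T_\ell\|\le(\tau/3)^\ell\le\tau^\ell/n\le\nu\tau^\ell$. So let $1\le\ell\le\log n$.

Put $K=\max\{n_1,\sqrt{n_1n_2}\}$ and $J=\min\{n_2,\sqrt{n_1n_2}\}$. By homogeneity we may assume $(1+2C_{\rm b})\omega=1$. Then $\mathbb E\bar E_{ij}^2\le1$ and $\bar E_{ij}^2\le J$. We claim that for every row $i$ and every even $q\ge2$,
$$\mathbb E\|e_i^\top T_\ell\|^q\le\nu^q\big(L\sqrt K\big)^L,\qquad\text{where }L=q\ell.\tag{11}$$

*Expansion.* Regard the entries of $\bar E$ as weights on the edges of the complete bipartite graph of rows and columns. The vector $e_i^\top T_\ell$ is a sum over walks of length $\ell$ starting at row $i$. Each walk contributes the product of its edge weights, times the row of $U_*$ or $V_*$ indexed by its endpoint. Since $W$ has zero diagonal, *a walk that passes through a column leaves it for a different row*.

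Expand $\|e_i^\top T_\ell\|^q=\langle e_i^\top T_\ell,e_i^\top T_\ell\rangle^{q/2}$ as a sum over $q$-tuples of such walks. Each tuple has $L$ steps in total. Its endpoints contribute a deterministic factor of size at most $\nu^q\rho^h$, where $h=0$ for even $\ell$ and $h=q$ for odd $\ell$.

*Shapes.* Say that two tuples have the same shape if they differ by a relabeling of the columns and of the rows other than $i$. List the steps walk by walk. A shape is determined by recording whether each step leads to a new vertex and, if not, to which earlier vertex. Step $t$ has at most $t$ options, so there are at most $L^L$ shapes.

Fix a shape that visits $x$ rows other than $i$, $y$ columns and $z$ distinct edges. It contains at most $n_1^xn_2^y$ tuples. If some edge is used exactly once, the product of the weights has mean zero. Otherwise its mean has size at most $J^{L/2-z}$. So the shape contributes at most $\nu^q\Phi$, where
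$$\Phi=n_1^x\,n_2^y\,J^{L/2-z}\rho^h.$$
Three inequalities hold:

- $x+y\le z$, because the graph traced by the walks is connected.
- $2y\le z+h$, because each visited column has at least two neighbors, except for at most $h$ endpoints, which have at least one.
- $2x+h\le L$, because each walk steps onto a row $\lfloor\ell/2\rfloor$ times.

If $n_1\le n_2$, then $\rho\le1$, $J=K$, $n_1=K\rho$ and $n_2=K/\rho$. The first two inequalities give
$$\Phi\le n_1^{z-y}n_2^yK^{L/2-z}\rho^h=K^{L/2}\rho^{\,z+h-2y}\le K^{L/2}.$$
If $n_1>n_2$, then $\rho>1$, $K=n_1$ and $J=n_2=K/\rho^2$. The first and third give
$$\Phi\le n_1^xn_2^{L/2-x}\rho^h=K^{L/2}\rho^{\,2x+h-L}\le K^{L/2}.$$
Summing over shapes proves (11).

*Tail bound.* Let $q$ be the least even integer with $q\ell\ge12\log n$. Then $L\le14\log n$, so $\tau\ge eL\sqrt K$ when $C_1$ is large. By (11) and Markov's inequality,
$$\mathbb P\big(\|e_i^\top T_\ell\|>\nu\tau^\ell\big)\le e^{-L}\le n^{-12}.$$
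A union bound over $i\le n_1$ and $\ell\le\log n$ finishes the proof. $\square$

## 4. Proof of the theorem

Work on the events of Section 3. They do not depend on the $t_k$, and together they have probability $1-O(n^{-10})$. Take $C_0\ge10^4C_1$, so that $\tau\le10^{-4}\sigma_r$. Put $\delta=\tau^2$.

**Step 1: the decomposition.** Let $F=YV_*=U_*\Sigma+N$. Since $Y(I-V_*V_*^\top)=E(I-V_*V_*^\top)$, we have $YY^\top=FF^\top+EE^\top-NN^\top$. Hence
$$\mathcal H(YY^\top)=\mathcal H(M)+Z,\qquad M=FF^\top,\quad Z=\mathcal H(EE^\top-NN^\top).\tag{12}$$
By (10), $\|Z\|\le\delta$. By Weyl's inequality, the eigenvalues $\lambda_j=s_j(F)^2$ of $M$ lie in $[\sigma_j^2/4,\,9\sigma_j^2/4]$ for $j\le r$. So $\delta\le\varepsilon\lambda_r$, and (3) implies the condition on the $t_k$ in Proposition 1.

The pseudoinverse of $F$ satisfies $\|F^+\|\le2/\sigma_r$. The projector onto the range of $M$ is
$$P=FF^+=U_*\Sigma F^++NF^+,$$
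and $\|\Sigma F^+\|=\|P-NF^+\|\le2$. So in every admissible norm,
$$\|P\|_\sharp\le2\|U_*\|_\sharp+2\|N\|_\sharp/\sigma_r.\tag{13}$$
In particular, $\|P\|_{2,\infty}\le2\nu+2\tau/\sigma_r\le\varepsilon$, so (4) holds. Proposition 1, with the spectral norm and $\beta=1$, gives
$$\|QU\|\lesssim(\tau^2+\omega^2)/\sigma_r^2\lesssim\zeta.\tag{14}$$

**Step 2: the adapted norm (setting (II) only).** Define
$$\|A\|_\sharp=\sup_{k\ge0}\ \delta^{-k}\,\|W^kA\|_{2,\infty}.\tag{15}$$
This norm is admissible because $\|W\|\le\delta$. Shifting the index $k$ shows that $\|WA\|_\sharp\le\delta\|A\|_\sharp$. Lemma 3 and (9) give
$$\|U_*\|_\sharp\le\nu,\qquad\|N\|_\sharp\le\nu\tau+\omega\le2\nu\tau.$$
By (13), $\|P\|_\sharp\le5\nu$. Moreover,
$$Z-W=\big(\mathcal H(EE^\top)-W\big)-NN^\top+\operatorname{diag}(NN^\top),$$
and $\|\operatorname{diag}(NN^\top)\|=\|N\|_{2,\infty}^2\le\|N\|_\sharp\|N\|$. Therefore
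$$\|Z-W\|_\sharp\le\omega^2+2\|N\|_\sharp\|N\|\le5\nu\delta.$$
Writing $ZA=WA+(Z-W)A$, we see that (5) holds with $\beta=5\nu$. Proposition 1 now gives
$$\|QU\|_{2,\infty}\le\|QU\|_\sharp\lesssim(\nu\tau^2+\omega^2)/\sigma_r^2\lesssim\nu\zeta.\tag{16}$$

**Step 3: alignment.** Write
$$U=PU+QU=U_*\Sigma F^+U+\Gamma,\qquad\Gamma=NF^+U+QU.$$
Lemma 2, (9) and (14) give $\|\Gamma\|\lesssim\zeta$. In setting (II), Lemma 2, (9) and (16) give $\|\Gamma\|_{2,\infty}\lesssim\nu\zeta$.

Let $Q_*=I-U_*U_*^\top$, so that $Q_*U=Q_*\Gamma$. The optimal rotation $R$ is the orthogonal polar factor of $U^\top U_*$. Hence $S=U_*^\top UR$ is symmetric positive semidefinite, and
$$S^2=I-(Q_*UR)^\top(Q_*UR).$$
It follows that $\|I-S\|\le\|Q_*U\|^2\le\|Q_*U\|\le\|\Gamma\|$. Finally,
$$UR-U_*=Q_*\Gamma R+U_*(S-I)=\Gamma R+U_*\big(S-I-U_*^\top\Gamma R\big).$$
The last bracket has spectral norm at most $2\|\Gamma\|$. Thus
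$$\|UR-U_*\|\le3\|\Gamma\|\lesssim\zeta,$$
and in setting (II),
$$\|UR-U_*\|_{2,\infty}\le\|\Gamma\|_{2,\infty}+2\nu\|\Gamma\|\lesssim\nu\zeta.\qquad\blacksquare$$
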